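\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=.35em,topsep=.35em}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

\title[Bakry--\'Emery curvature on open manifolds]
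{Uniformly Positive Bakry--\'Emery Ricci Curvature on Noncompact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an open manifold of dimension at least five that is simply
connected and simply connected at infinity carries a complete metric \(g\)
and a function \(f\) with \(\Ric_g+\Hess f\geq g\). This inequality fails
to imply finite topological type in every dimension at least three. The
construction rescales the traces of a handle decomposition and joins them
by long collars. We also show that the inequality forces neighborhoods of
infinity to have finitely presented fundamental groups, and we classify
the orientable open three-manifolds on which it can hold.
\end{abstract}

\maketitle

\section{Introduction}

Fang, Man and Zhang \cite{FMZ} studied the topology of complete Riemannian
manifolds \((M,g)\) carrying a smooth function \(f\) whose Bakry--\'Emery
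Ricci tensor satisfies
\begin{equation}\label{eq:main}
  \Ric_f:=\Ric_g+\Hess f\geq g.
\end{equation}
Any uniform positive lower bound can be scaled to this one, and equality
defines the gradient shrinking Ricci solitons. The Gaussian weight on
\(\R^n\) shows that \(M\) may be noncompact. Their work leaves two
questions open when nothing further is assumed about \(g\) or \(f\).

\begin{problem}\label{prob:main}
\begin{enumerate}
\item Must a complete manifold satisfying \eqref{eq:main} have finite
topological type, that is, be homeomorphic to the interior of a compact
manifold?
\item Does every simply connected open manifold admit a complete solution
\((g,f)\) of \eqref{eq:main}?
\end{enumerate}
\end{problem}

The background to both questions is the following.

\begin{theorem}[\cite{Wylie,FMZ}]\label{thm:known}
Let \((M,g)\) be complete and connected, and suppose that \eqref{eq:main}
holds.
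\begin{enumerate}
\item The group \(\pi_1(M)\) is finite.
\item If \(\Ric_g\) is bounded above, or if \(\Ric_g\) is bounded below
and the injectivity radius is positive, then \(M\) has finite topological
type.
\end{enumerate}
\end{theorem}

We answer both questions in the negative. The first answer comes from a
general existence theorem.

\begin{theorem}\label{thm:existence}
Let \(M^n\), \(n\geq5\), be an open manifold that is simply connected and
simply connected at infinity. Then \(M\) admits a complete metric \(g\)
and a smooth function \(f\) with \(\Ric_f\geq g\).
\end{theorem}

\begin{corollary}\label{cor:products}
\begin{enumerate}
\item Every product of three simply connected open manifolds admits a
complete solution of \eqref{eq:main}.
\item Every simply connected, countable, finite-dimensional CW complex is
homotopy equivalent to a complete manifold satisfying \eqref{eq:main}.
\end{enumerate}
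\end{corollary}

For instance, \(H_2(M;\Z)\) can be any countable abelian group. The second
answer comes from an obstruction, which shows that some hypothesis at
infinity is needed in Theorem~\ref{thm:existence}.

\begin{theorem}\label{thm:obstruction}
Let \((M,g)\) be complete and connected, and suppose that \eqref{eq:main}
holds. Let \(U\subset M\) be a connected closed subset that is a smooth
codimension-zero submanifold with compact boundary. Then \(\pi_1(U)\) is
finitely presented.
\end{theorem}

In dimension three, the construction and the obstruction match. Call a
compact subset \(E\) of a closed manifold \emph{tame and
zero-dimensional} if \(E=\bigcap_jB_j\), where each \(B_j\) is a finite
disjoint union of smooth closed balls, \(B_{j+1}\subset\Int B_j\), and the
diameters of the balls tend to zero.

\begin{theorem}\label{thm:three}
An orientable open three-manifold admits a complete solution of
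\eqref{eq:main} if and only if it is diffeomorphic to
\((S^3/\Gamma)\setminus E\), where \(S^3/\Gamma\) is a spherical space
form and \(E\) is nonempty, tame and zero-dimensional.
\end{theorem}

The plan of the existence proof is taken from the work of Chen, Jin and
Jovanovic \cite{CJJ} on scalar curvature, which builds on Das \cite{Das}.
One cuts the manifold into compact cobordisms with restricted handle
indices, gives each positive curvature, shrinks it until its curvature is
large, and connects the pieces by long collars. For \(\Ric_f\), two
ingredients must be replaced. Instead of the Gromov--Lawson trace, we
attach handles of index at least three, and trivial two-handles, while
keeping the boundary convex. The collar must also absorb the weighted mean
curvature of the boundary already constructed, over which we have no
control. A collar shaped like a paraboloid does this while its narrow end
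stays fixed up to scale, so the next trace can be built before the scale
is chosen.

The closest earlier constructions for \(\Ric_f>0\) concern closed
manifolds. Reiser and Tripaldi \cite{RT} proved theorems on gluing,
connected sums, and surgery along round totally geodesic spheres, and
applied them to simply connected spin five-manifolds. Li \cite{Li} treated
homotopy spheres. Theorem~\ref{thm:obstruction} rests on a two-point
distance estimate due to Bamler \cite{Bamler} in the setting of Ricci
flow.

Fang, Man and Zhang conjectured that shrinking solitons have finite
topological type. We do not decide that conjecture. Our examples show that
it cannot follow from the inequality alone, while
Theorem~\ref{thm:obstruction} gives a finiteness property of all complete
gradient shrinking solitons.

All manifolds are smooth. An \emph{open} manifold is connected, noncompact
and has no boundary. It is \emph{simply connected at infinity} if it has
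one end and, for each compact set \(A\), all loops outside some larger
compact set are contractible in the complement of \(A\).

\bigskip

\noindent\textbf{AI statement:} This paper was written by an AI system.

\section{Preliminaries}

\begin{definition}
A \emph{weighted metric} is a pair \((g,f)\) consisting of a Riemannian
metric and a smooth function, the \emph{weight}. Along a boundary face
with outward unit normal \(\nu\), put
\[
  \II(v,w)=g(\nabla_v\nu,w),\qquad H_f=\tr\II-\partial_\nu f.
\]
The face is \emph{convex} if \(\II\geq0\), and \emph{strictly convex} if
\(\II>0\). The \emph{boundary data} are the induced metric and the
restricted weight, the latter taken up to one additive constant. A
weighted metric is \emph{admissible} if \(\Ric_f>0\) and the boundary is
compact and strictly convex. The boundary may be empty, and the manifold
may be noncompact.
\end{definition}

\begin{remark}\label{rem:standard}
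Replacing \(g\) by \(\rho^2g\), for a constant \(\rho>0\), preserves the
tensor \(\Ric_f\) and divides \(H_f\) by \(\rho\). For
\(\widetilde g=e^{2v}g\),
\begin{equation}\label{eq:conformal}
\begin{split}
  \widetilde{\Hess}\,F&=\Hess F-dv\otimes dF-dF\otimes dv
     +\langle dv,dF\rangle g,\\
  \widetilde{\II}&=e^v(\II+(\partial_\nu v)g).
\end{split}
\end{equation}
Thus a small conformal change makes a compact convex boundary strictly
convex. Finally, let \(S,T\) be symmetric two-tensors on a compact
manifold. If \(S\geq0\) and \(T\) is positive on every nonzero null vector
of \(S\), then \(T+\Lambda S>0\) for all large \(\Lambda\), by compactness
of the unit tangent bundle.
\end{remark}

For a closed hypersurface, the next result is the weighted form of
Perelman's gluing theorem \cite{Perelman}, due to Reiser--Tripaldi
\cite[Theorem~A]{RT} and Ketterer \cite{Ketterer}. We include a proof
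because our hypersurfaces may have boundary.

\begin{proposition}\label{prop:gluing}
Let \((N_i,g_i,f_i)\), \(i=1,2\), be weighted manifolds, possibly with
corners, with \(\Ric_{f_i}>\sigma g_i\). Glue them along a compact face
\(\Sigma\) on which the induced metrics and weights agree and
\[
  \II_1+\II_2>0,\qquad H_{f_1}+H_{f_2}>0.
\]
Assume that any faces adjacent to \(\Sigma\) are strictly convex and meet
\(\Sigma\) orthogonally. Then the weighted metric on \(N_1\cup_\Sigma N_2\)
can be smoothed, within any given neighborhood of \(\Sigma\), so that
\(\Ric_f>\sigma g\) and the adjacent faces form a smooth strictly convex
boundary.
\end{proposition}

\begin{proof}
On each side, extend the unit normal of \(\Sigma\) to a vector field
tangent to the adjacent faces. The flows identify a neighborhood of
\(\Sigma\) with \(\Sigma\times(-\delta,\delta)\). Call the last coordinate
\(y\), with \(y\leq0\) on \(N_1\). The pair \((g,f)\) is continuous, is
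smooth on each side, and has \(\partial_y\) as unit normal at \(y=0\).

Convolve \((g,f)\) in \(y\) with an even mollifier \(\eta_\eps\) that is
supported in \([-\eps,\eps]\) and nonincreasing on \([0,\eps]\). For
\(|y|\geq\eps\), this changes the two-jet by \(O(\eps)\). Put
\(\theta(y)=\int_{-\infty}^y\eta_\eps\). For \(|y|\leq\eps\), the new
two-jet is, up to \(O(\eps)\), the average of the one-sided jets at
\(y=0\) with coefficients \(1-\theta\) and \(\theta\), except that
\(\partial_y^2(g,f)\) gains \(\eta_\eps\) times the jump of
\(\partial_y(g,f)\).

The tensor \(\mathcal E=\Ric_f-\sigma g\) is the sum of
\[
  \tfrac12g^{cd}(\partial_c\partial_ag_{bd}+\partial_c\partial_bg_{ad}
  -\partial_c\partial_dg_{ab}-\partial_a\partial_bg_{cd})
  +\partial_a\partial_bf
\]
and a quadratic polynomial in first derivatives, with coefficients
depending on \(g\). Hence, for \(|y|\leq\eps\), its new value is
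\[
  (1-\theta)\mathcal E_1+\theta\mathcal E_2
  +\eta_\eps\bigl(T+O(\eps)\bigr)+O\bigl(\theta(1-\theta)\bigr)+O(\eps),
\]
where substitution of the jumps gives
\[
  T=(\II_1+\II_2)+(H_{f_1}+H_{f_2})\,dy^2>0.
\]
Since \(\theta(1-\theta)\leq\eps\eta_\eps\), the new value is positive for
small \(\eps\). The second fundamental form of
\(\partial\Sigma\times(-\delta,\delta)\) is linear in the first
derivatives of \(g\). Up to \(O(\eps)\) it is therefore the average of two
positive forms, so it stays positive. Finally, interpolate back to
\((g,f)\) with a fixed cutoff equal to one near \(y=0\). Where the cutoff
varies, the change is \(O(\eps)\) in \(C^2\).
\end{proof}

\begin{proposition}\label{prop:expanding}
Let \((K,g,f)\) be admissible, with boundary data \((h_0,\phi_0)\) on
\(Y=\partial K\). Let \((h_1,\phi_1)\) be a weighted metric on \(Y\) with
\(h_1>h_0\), and let \(C>0\). After adding a collar, and changing
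\((g,f)\) only in a given neighborhood of \(Y\), we obtain an admissible
weighted metric with boundary data \((h_1,\phi_1)\) and \(\II>Ch_1\).
\end{proposition}

\begin{proof}
Give \(Y\times[0,1]\) the metric \(dt^2+h_t\), where
\(h_t=h_0+\theta(t)(h_1-h_0)\) and \(\theta\) is an increasing
diffeomorphism of \([0,1]\). Take \(\theta'(0)\) so small that
\(\frac12\partial_th_t<\II_{\partial K}\) at \(t=0\), and \(\theta'(1)\) so
large that \(\frac12\partial_th_t>Ch_1\) at \(t=1\). We have
\(\Hess e^t=e^t(dt^2+\frac12\partial_th_t)>0\). For large \(\Lambda\), the
weight
\[
  (1-t)\phi_0+t\phi_1+\Lambda(e^t-1)
\]
therefore gives \(\Ric_f>0\), and it makes \(H_f\) at \(t=0\) as large as
we wish. Apply Proposition~\ref{prop:gluing}.
\end{proof}

\section{Convex traces and parabolic collars}

\begin{definition}
A two-handle attached to \(Y^{n-1}\) is \emph{trivial} if its framed
attaching region is the product of an equatorial band in \(S^2\) with
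\(D^{n-3}\), for some embedding \(S^2\times D^{n-3}\subset Y\). A compact
cobordism \(W^n\) from \(Y_-\) to \(Y_+\) is \emph{good} if it is built
from \(Y_-\times[0,1]\) by successively attaching trivial two-handles and
handles of index at least three.
\end{definition}

For \(n\geq4\), a small circle with the untwisted framing gives a trivial
two-handle. For \(n=3\), so does any embedded circle in a spherical
component.

\begin{theorem}[Convex trace theorem]\label{thm:trace}
Let \((K^n,g,f)\) be admissible, with \(n\geq3\), and let \(W\) be a good
cobordism starting at \(\partial K\). Then \(K\cup W\) has an admissible
weighted metric that agrees with \((g,f)\) on \(K\) outside any given
neighborhood of \(\partial K\).
\end{theorem}

The cores of the handles are supplied by two lemmas.

\begin{lemma}\label{lem:cap}
For \(k\geq2\) and \(\Lambda>0\), the disk \(D^{k+1}\) has an admissible
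weighted metric with unit round boundary, on which \(f=0\) and
\(H_f>\Lambda\).
\end{lemma}

\begin{proof}
Consider the paraboloid \(z=|x|^2/2\), \(x\in\R^{k+1}\), and put
\(p=(1+|x|^2)^{-1}\). In the radial and spherical directions, the
eigenvalues of \(\Ric\) are \(kp^2\) and \(p^2+(k-1)p\), and those of
\(\Hess z\) are \(p^2\) and \(p\). For \(f=R^2/2-z\), the eigenvalues of
\(\Ric_f\) are thus \((k-1)p^2\) and \(p^2+(k-2)p\), both positive.
Restrict to \(|x|\leq R\) and divide lengths by \(R\). The boundary becomes
a strictly convex unit sphere with \(H_f\geq R^2/\sqrt{1+R^2}\).
\end{proof}

The second lemma is a variant of the neck in \cite[Theorem~B]{RT}.

\begin{lemma}\label{lem:puncture}
Let \((N^3,g,f)\) have \(\Ric_f>0\), and let \(p\in\Int N\). The complement
of a small open ball about \(p\) has a weighted metric with \(\Ric_f>0\)
for which the new boundary sphere is strictly convex. It agrees with
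\((g,f)\) outside any given neighborhood of \(p\).
\end{lemma}

\begin{proof}
For \(u=e^v\), put \(\widetilde g=u^2g\) and \(\widetilde f=f+v\). In
dimension three,
\(\widetilde\Ric=\Ric-\Hess v+dv^2-(\Delta v+|dv|^2)g\). Together with
\eqref{eq:conformal}, this gives
\begin{align*}
  \widetilde\Ric_{\widetilde f}
  &=\Ric_f-dv^2-(\Delta v)g-dv\otimes df-df\otimes dv
    +\langle dv,df\rangle g\\
  &\geq\Ric_f-u^{-1}\bigl(\Delta u+3|df||du|\bigr)g.
\end{align*}
Let \(r=d(p,\cdot)\). Choose a smooth \(u_0\geq0\) on \(N\setminus\{p\}\),
vanishing outside the given neighborhood, with \(u_0=r^{-1}+r^{-1/2}\) near
\(p\). Then
\[
  \Delta u_0+3|df||du_0|=-\tfrac14r^{-5/2}+O(r^{-2})<0
\]
near \(p\). Hence \(u=1+\eps u_0\) gives
\(\widetilde\Ric_{\widetilde f}>0\) on \(N\setminus\{p\}\) for a small
fixed \(\eps\).

Put \(t=-\log r\). As \(t\to\infty\), the metric \(\widetilde g\) converges
smoothly to \(\eps^2(dt^2+g_{S^2})\), and \(\widetilde f-t\) converges
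smoothly to a constant. Cut at \(t=T\), and call the boundary data
\((h_T,\phi_T)\). On this boundary, \(\II\to0\) and
\(H_{\widetilde f}\to-1/\eps\). Give \(S^2\times[0,1]\) the weighted metric
\[
  \bigl(ds^2+(1+\eta(s^2-s))^2h_T,\ \ \phi_T+2s/\eps+s^2\bigr).
\]
As \(\eta\to0\) and \(T\to\infty\), its Bakry--\'Emery tensor tends to
\(2ds^2+g_{S^2}>0\). Both ends have principal curvatures \(\eta\), and
\(H_f>2/\eps\) at \(s=0\). Fix a small \(\eta>0\), take \(T\) large, and
apply Proposition~\ref{prop:gluing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
It suffices to treat one handle. Write \(Y=\partial K\), and let \(P\) be
the unit disk in \(\R^m\), where \(k+m=n-1\). A handle of index
\(k+1\geq3\) is a copy of \(C\times P\), with \(C=D^{k+1}\), attached along
\(S^k\times P\subset Y\). A trivial two-handle has the same description
with \(k=2\) and \(C\) a three-disk with two holes, since this \(C\) is a
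collar of \(S^2\) with a two-handle attached along the equator.

\smallskip
\emph{Step 1: a collar with a corner.}
Extend the attaching region to a tube \(S^k\times\{|x|\leq5\}\), and choose
a metric \(h\) on \(Y\) equal to \(g_{S^k}+|dx|^2\) there. Put \(r=|x|\) on
the tube and \(r=5\) elsewhere. (If \(m=0\), the tube is a component of
\(Y\), on which \(r=0\).) Choose smooth functions
\(\lambda,\kappa,\chi\) of \(r\), with values in \([0,1]\), as follows:
\begin{itemize}[leftmargin=*]
\item \(\lambda\) is nondecreasing, equals \((1+r^2)/4\) for \(r\leq3/2\),
and equals \(1\) for \(r\geq2\);
\item \(\kappa\) is supported in \((1/2,3/2)\) and equals \(1\) exactly at
\(r=1\);
\item \(\chi\) vanishes exactly for \(r\leq3\) and equals \(1\) for
\(r\geq4\).
\end{itemize}
On \(Y\times[0,2]\), with last coordinate \(y\), set
\[
  q=\lambda(r)\bigl(y+\tfrac12\kappa(r)y(2-y)\bigr),\qquad X=\{q\leq1\}.
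\]
The derivative \(\partial_yq=\lambda(1+\kappa(1-y))\) is positive except at
\((r,y)=(1,2)\), where \(dq=dr\). In particular, \(q\) has no critical
points. The faces of \(X\) are
\[
  Y\times\{0\},\qquad \Sigma=S^k\times P\times\{2\},\qquad Z=\{q=1\},
\]
and \(Z\) is a graph over \(\{r\geq1\}\) that becomes vertical where it
meets \(\Sigma\). Thus \(K\cup X\) is \(K\) with a corner introduced along
\(S^k\times\partial P\). Gluing \(C\times P\) to \(\Sigma\) is the required
handle attachment.

\smallskip
\emph{Step 2: the metric on \(X\).}
For \(A>0\), let \(\varphi=e^{2Aq}\). Define
\[
  \bar g=e^{2Aq}(dy^2+|dx|^2)+e^{2A\chi q}g_{S^k}
\]
over the tube, and \(\bar g=e^{2Ay}(dy^2+h)\) elsewhere. The definitions
agree for \(r\geq4\). By \eqref{eq:conformal}, for any metric \(g_0\),
\begin{equation}\label{eq:convex}
  \Hess_{e^{2Aq}g_0}\varphi
  =2A\varphi\bigl(\Hess_{g_0}q+A|dq|_{g_0}^2\,g_0\bigr).
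\end{equation}
So \(\Hess\varphi>0\) off the tube. Over the tube, \(\bar g\) is a warped
product with fiber \(S^k\), and \(\Hess\varphi\) has no mixed terms. Fix
\(A\) so large that \eqref{eq:convex} is positive on the \((x,y)\)-base. On
the fiber,
\[
  \Hess\varphi=\langle\nabla\varphi,\nabla(A\chi q)\rangle\,\bar g
  =2A^2\chi\,\bar g,
\]
because \(q=y\) on the support of \(\chi\). Hence \(\varphi\) is convex.
The null vectors of its Hessian are tangent to \(S^k\) at points with
\(r\leq3\), where \(\Ric_{\bar g}=(k-1)\bar g\) on \(TS^k\). Since
\(k\geq2\), Remark~\ref{rem:standard} gives \(\Ric_{\Lambda\varphi}>0\) on
\(X\) for all large \(\Lambda\).

The face \(Z\) is convex because \(\varphi\) is convex. The face \(\Sigma\)
is convex by \eqref{eq:conformal}, because \(\partial_yq\geq0\) and
\(\chi=0\) near \(\Sigma\). They meet orthogonally. The metric on
\(\Sigma\) is \(g_{S^k}+g_P\), where
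\[
  g_P=e^{2Aq_P}|dx|^2,\qquad q_P=(1+|x|^2)/2.
\]
By \eqref{eq:convex}, the function \(\varphi_P=e^{2Aq_P}\) has positive
Hessian for \(g_P\). So \((P,g_P,\Lambda\varphi_P)\) is admissible for all
large \(\Lambda\).

\smallskip
\emph{Step 3: the choice of \(\Lambda\).}
Rescale \(g\) so that its boundary metric is smaller than \(h\); the
scaling is undone at the end. By Proposition~\ref{prop:expanding}, we may
assume that \(K\) has boundary data \((h,0)\), and that the second
fundamental forms of \(\partial K\) and of the face \(Y\times\{0\}\) have
positive sum. That face also has data \((h,0)\), and its weighted mean
curvature is \(\tr\II+\Lambda|\nabla\varphi|\). Fix \(\Lambda\) so large
that the conclusions of Step~2 hold and the two weighted mean curvatures
have positive sum.

\smallskip
\emph{Step 4: the handle.}
Give \(C\) the weighted metric of Lemma~\ref{lem:cap}, with weighted mean
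curvature greater than \(-\min_\Sigma H_{\Lambda\varphi}\). For a trivial
two-handle, make the two holes by Lemma~\ref{lem:puncture}. With the
product metric and the sum of the weights, \(C\times P\) has
\(\Ric_f>0\) and convex faces. The metric and weight on \(S^k\times P\)
are those of \(\Sigma\).

The corners at the holes are rounded as follows. Let
\(\beta\colon[0,\infty)\to[0,1]\) be smooth and convex, with \(\beta(0)=1\)
and small support. Let \(\beta_C\) and \(\beta_P\) be its compositions with
the distances to the boundary of the holes and to \(\partial P\),
respectively, or zero if that boundary is empty. These functions are
convex because the boundaries are strictly convex. Put
\[
  N=\{\beta_C+\beta_P\leq1\}\subset C\times P.
\]
Its faces are \(S^k\times P\) and the smooth convex hypersurface
\(Z'=\{\beta_C+\beta_P=1\}\), and they meet orthogonally.

Let \(v=q_P+\beta_C\) on \(N\). On \(X\), let \(v\) equal \(q+y-2\) near
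\(\Sigma\cup Z\) and vanish near \(y=0\). The two functions agree on
\(\Sigma\). The outward derivative of \(v\) is positive along \(Z\),
\(Z'\), and the \(X\)-side of \(\Sigma\), and is zero along the \(N\)-side.
After both metrics are multiplied by \(e^{2\delta v}\), with \(\delta>0\)
small, Proposition~\ref{prop:gluing} applies along \(\Sigma\). By Step~3,
it also applies along \(Y\times\{0\}\), once a constant is added to the
weight of \(X\cup N\). The resulting weighted metric on \(K\cup X\cup N\)
is admissible.
\end{proof}

Theorem~\ref{thm:trace} controls neither the lower bound of \(\Ric_f\) nor
the weighted mean curvature of the new boundary. The next lemma deals with
both. It takes the place of \cite[Lemma~3.2]{CJJ}, and its parabolic
profile is modeled on the end of Bryant's steady soliton.

\begin{lemma}\label{lem:collar}
Let \((Y^m,h,\phi)\) be closed, with \(\Ric_\phi\geq4ah\) for some \(a>0\).
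There are \(T>0\) and a function \(F\) such that, with
\(s(t)=\sqrt{t^2+T^2}\), the pair
\[
  g=dt^2+s(t)h,\qquad f=\phi+F(t)
\]
is admissible on \(Y\times[-1,\infty)\). Moreover, for each \(L>0\), the
weight \(f_L=f+at^2/(2L)\) satisfies
\[
  \Ric_{f_L}\geq\frac{a}{s(L)}\,g\qquad\text{on }Y\times[0,L],
\]
and the face \(t=L\) of this region is strictly convex, with
\(H_{f_L}\geq a/2\).
\end{lemma}

\begin{proof}
Put \(u=\frac12\log s\), so that \(u'=t/(2s^2)\), \(|u'|\leq1/(2s)\) and
\(|u''|\leq1/(2s^2)\). For any function \(F\) and any \(v\in TY\),
\begin{align*}
  \Ric_f(\partial_t,\partial_t)&=F''-m\bigl(u''+(u')^2\bigr),\\
  \Ric_f(\partial_t,v)&=-u'\,d\phi(v),\\
  \Ric_f(v,v)&=\Ric_\phi(v,v)+\bigl(F'u'-u''-m(u')^2\bigr)s\,h(v,v).
\end{align*}
Let \(b=m+1+\max|d\phi|_h^2/(4a)\). Absorbing the mixed term by Young's
inequality gives
\begin{equation}\label{eq:collar}
  \Ric_f\geq\Bigl(F''-\frac{b-1}{s^2}\Bigr)dt^2
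  +\Bigl(3a-\frac{|F'|}2-\frac mT\Bigr)h.
\end{equation}
Take
\[
  T=\frac{\pi b}{a},\qquad F'(t)=-2a+\int_0^t\frac{b}{s^2}.
\]
The integral has absolute value at most \(a/2\), and \(m/T\leq a/2\). So
\eqref{eq:collar} gives \(\Ric_f\geq s^{-2}dt^2+ah>0\). The boundary
\(t=-1\) is strictly convex because \(u'(-1)<0\).

On \([0,L]\), the derivative of \(F+at^2/(2L)\) lies in
\([-5a/2,-a/2]\). Applying \eqref{eq:collar} to this function gives
\[
  \Ric_{f_L}\geq\frac aL\,dt^2+ah\geq\frac a{s(L)}\,g.
\]
At \(t=L\), we have \(u'>0\) and \(H_{f_L}=mu'-\partial_tf_L\geq a/2\).
\end{proof}

\section{A weighted open Morse--surgery theorem}

The following is the Bakry--\'Emery counterpart of
\cite[Theorem~1.2]{Das} and \cite[Theorem~4.1]{CJJ}.

\begin{theorem}\label{thm:open}
Let \(M^n\), \(n\geq3\), be an open manifold exhausted by compact smooth
domains \(K_j\subset\Int K_{j+1}\), \(j\geq0\). Suppose that
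\begin{enumerate}
\item \(K_0\) has an admissible weighted metric;
\item each \(W_j=K_{j+1}\setminus\Int K_j\) is a good cobordism starting
at \(Y_j=\partial K_j\);
\item each \(Y_j\) has a weighted metric \((h_j,\phi_j)\) with
\(\Ric_{\phi_j}>0\).
\end{enumerate}
Then \(M\) has a complete weighted metric with \(\Ric_f>g\).
\end{theorem}

\begin{proof}
Choose \(a_j>0\) with \(\Ric_{\phi_j}\geq4a_jh_j\). We construct by
induction an admissible weighted metric on \(K_j\) with \(\Ric_f>g\) and
boundary data \((R_j^2h_j,\phi_j)\), where \(R_j^2<a_j\). For \(j=0\), use
Proposition~\ref{prop:expanding} to obtain boundary data
\((R^2h_0,\phi_0)\) with \(R\) large, and then scale the metric down.

Suppose that \(K_j\) has been treated. Apply Lemma~\ref{lem:collar} to
\((Y_j,h_j,\phi_j)\), and attach \(W_j\) to the end \(t=-1\) by
Theorem~\ref{thm:trace}, leaving the region \(t\geq-1/2\) unchanged. By
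Proposition~\ref{prop:expanding}, we obtain an admissible weighted metric
\((\widehat g,\widehat f)\) on
\[
  V=W_j\cup\bigl(Y_j\times[-1,\infty)\bigr)
\]
with boundary data \((\widehat R^2h_{j+1},\phi_{j+1})\) for some
\(\widehat R\). This metric is now fixed. Write \(V_L\) for the compact
manifold obtained from \(V\) by deleting \(\{t>L\}\), and choose \(\mu>0\)
with \(\Ric_{\widehat f}\geq2\mu\widehat g\) on \(V_0\). Let \(\psi\) be a
smooth function on \(V\) that equals \(t^2\) for \(t\geq0\) and vanishes
near \(Y_{j+1}\). Give \(V_L\) the weighted metric
\[
  \Bigl(\rho^2\widehat g,\ \widehat f+\frac{a_j\psi}{2L}\Bigr),
  \qquad \rho^2=\frac{R_j^2}{s(L)}.
\]
As \(L\to\infty\), we have \(\rho\to0\) and \(\rho L\to\infty\).

On \(Y_j\times[0,L]\), the eigenvalues of the Bakry--\'Emery tensor are at
least \(a_j/R_j^2>1\), by Lemma~\ref{lem:collar}. On \(V_0\), they are at
least \(\mu/\rho^2>1\) for large \(L\). The face \(t=L\) is strictly
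convex, has data \((R_j^2h_j,\phi_j)\), and has weighted mean curvature at
least \(a_j/(2\rho)\). For large \(L\), Proposition~\ref{prop:gluing} with
\(\sigma=1\) therefore joins it to \(\partial K_j\), after a constant is
added to the weight on \(V_L\). We also require \(L\) to be so large that
\[
  R_{j+1}^2:=\rho^2\widehat R^2<a_{j+1},\qquad \rho L\geq2.
\]
Since \(V_L\) is \(W_j\) with collars added, this completes the induction.

Carry out the smoothing along \(Y_j\) in pairwise disjoint neighborhoods
that miss the regions \(Y_j\times[0,L/2]\). Then the construction
stabilizes on compact sets and defines \((g,f)\) on \(M\) with
\(\Ric_f>g\). A divergent curve crosses all but finitely many of these
regions, and each crossing has length at least \(\rho L/2\geq1\). Hence
\(g\) is complete.
\end{proof}

\begin{example}\label{ex:cantor}
Let \(E\subset S^n\), \(n\geq3\), be a Cantor set obtained from one ball by
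repeatedly replacing each ball with two small balls in its interior. Let
\(K_j\) be the complement of the open balls at stage \(j\). Then \(K_0\) is
a disk, on which the Euclidean metric with weight \(|x|^2\) is admissible.
The levels are unions of \((n-1)\)-spheres. Each component of \(W_j\) has a
single handle of index \(n-1\), which is a trivial two-handle if \(n=3\).
So \(S^n\setminus E\), which has uncountably many ends, admits a complete
solution of \eqref{eq:main}.

Problem~\ref{prob:main}(1) thus has a negative answer for every
\(n\geq3\). For \(n=2\) the answer is positive, since an open surface with
finite fundamental group is a plane.
\end{example}

\section{The existence theorem}

It remains to verify the three hypotheses of Theorem~\ref{thm:open}.

\begin{lemma}\label{lem:good}
Let \(W^n\), \(n\geq5\), be a simply connected compact cobordism starting
at a simply connected manifold \(Y\). If \(W\) is spin or \(Y\) is not
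spin, then \(W\) is good.
\end{lemma}

\begin{proof}
By handle trading \cite[Theorem~8.1]{Milnor}, \(W\) has a handle
decomposition on \(Y\), ordered by index, with no handles of index zero or
one. Since \(Y\) is simply connected and \(\dim Y\geq4\), the attaching
circle of the first two-handle is isotopic to a small circle. It has two
framings. The twisted one produces a two-sphere with nontrivial normal
bundle, so it cannot occur if \(W\) is spin. If \(Y\) is not spin, sweeping
the circle across a two-sphere on which \(w_2\neq0\) interchanges the
framings; see \cite[Section~5.2]{GS}. In either case the handle is trivial.
The next level, \(Y\#(S^2\times S^{n-3})\), is simply connected, and is not
spin if \(Y\) is not. We may therefore repeat the argument.
\end{proof}

\begin{lemma}\label{lem:compact}
A compact simply connected manifold \(K^n\), \(n\geq5\), with or without
boundary, has an admissible weighted metric.
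\end{lemma}

\begin{proof}
If \(K\) is spin, let \(D\subset\Int K\) be a disk, with the Euclidean
metric and weight \(|x|^2\). Otherwise, the Hurewicz theorem and general
position give an embedded two-sphere on which \(w_2\neq0\). Let \(D\) be
its tubular neighborhood. Then
\[
  D\cong\{|x|\leq\delta\}\subset(S^3\times\R^{n-2})/S^1,
\]
where \(S^1\) acts by the Hopf action and by rotating one plane. The
quotient metric has nonnegative sectional curvature, and \(|x|^2\) is
convex on it. The zero section is a totally geodesic round sphere. Along
it, \(\Ric\) is positive on tangent vectors, which form the null space of
\(\Hess|x|^2\). For small \(\delta\), the weight \(|x|^2\) thus gives
\(\Ric_f>0\) on \(D\). The boundary is convex, and
Remark~\ref{rem:standard} makes it strictly convex.

In both cases \(\partial D\) is simply connected, and hence so is
\(K\setminus\Int D\). In the second case \(\partial D\) is not spin. Apply
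Lemma~\ref{lem:good} and Theorem~\ref{thm:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Siebenmann \cite[Theorem~3.10]{Siebenmann}, an open manifold of
dimension at least five that is simply connected at infinity is exhausted
by compact connected domains \(K_j\) whose boundaries \(Y_j\) are connected
and simply connected. By van Kampen's theorem, both sides of such a
hypersurface in \(M\) are simply connected.

If \(M\setminus K_j\) is not spin, it contains a two-sphere with nontrivial
normal bundle. Join a tubular neighborhood of this sphere to \(K_j\) by a
tube. The new boundary is simply connected and not spin. We may thus assume
that, for each \(j\), either \(M\setminus K_j\) is spin or \(Y_j\) is not.

If \(n\geq6\), Lemma~\ref{lem:compact} gives hypothesis (3) of
Theorem~\ref{thm:open}. If \(n=5\), then \(Y_j\) bounds and so has
signature zero. Joining small copies of \(S^2\times D^3\) to \(K_j\) adds
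summands \(S^2\times S^2\) to \(Y_j\) and preserves the properties above.
Closed simply connected four-manifolds with isomorphic intersection forms
become diffeomorphic after enough such summands are added \cite{Wall}. By
the classification of indefinite forms, we may therefore take \(Y_j\) to be
a connected sum of copies of \(S^2\times S^2\), or of copies of
\(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2\). These manifolds have metrics
of positive Ricci curvature \cite{SY91,SY93}.

Pass to a nested subsequence. Each \(W_j\) is simply connected by van
Kampen's theorem, and hence good by Lemma~\ref{lem:good}.
Lemma~\ref{lem:compact} applies to \(K_0\), and Theorem~\ref{thm:open}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Let \(M^n\) be a product of three simply connected open manifolds. If
\(n\leq4\), then \(M\cong\R^n\), and we use the Gaussian weight. Suppose
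that \(n\geq5\). By additivity of Morse indices
\cite[Propositions~2.3 and~2.4]{CJJ}, there is a proper Morse function
\(F\colon M\to[0,\infty)\) with all indices at most \(n-3\). For each
regular value \(c\), the manifold \(M\) is obtained from \(\{F\geq c\}\) by
attaching finitely many handles of index at least three. Hence
\(\{F\geq c\}\) is connected and simply connected, and
Theorem~\ref{thm:existence} gives (1).

A complex as in (2) is homotopy equivalent to a countable, locally finite,
finite-dimensional simplicial complex \cite[Theorem~13]{Whitehead}. Embed
the latter properly in a Euclidean space, let \(V\) be an open regular
neighborhood, and apply (1) to \(V\times\R\times\R\).
\end{proof}

\section{The obstruction at infinity}

Let \(M^n\) and \(U\) be as in Theorem~\ref{thm:obstruction}. We may assume
that \(U\) is noncompact and, by Theorem~\ref{thm:known}, that
\(\partial U\neq\emptyset\). Write
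\[
  \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad
  r=d(\cdot,\partial U),\qquad G=\pi_1(U).
\]
We will show that harmonic measure on the boundary of the universal cover
\(\widetilde U\) is concentrated in a set of bounded size, wherever its
pole is placed. Differential inequalities for distance functions are
understood in Calabi's barrier sense.

Along a minimizing geodesic from \(\partial U\), the Riccati inequality
gives \((\Delta_fr)'\leq-\Ric_f(\partial_r,\partial_r)\leq-1\); compare
\cite{WW}. Since \(\partial U\) is compact, there is \(C_0\geq0\) with
\begin{equation}\label{eq:laplacian}
  \Delta_fr\leq C_0-r\qquad\text{on }\Int U.
\end{equation}

\begin{lemma}\label{lem:w}
There are a smooth function \(w\colon U\to(0,1]\) and a constant \(C_1\)
such that \(\Delta_fw=w\), \(|\nabla w|\leq C_1w\), and \(r^2w\to\infty\)
as \(r\to\infty\).
\end{lemma}

\begin{proof}
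Let \(P_t\) be the heat semigroup of \(\Delta_f\) on \(M\). Choose a
nonzero \(\chi\in C_c^\infty(M\setminus U)\) with \(0\leq\chi\leq1\), and
put \(w=\int_0^\infty e^{-t}P_t\chi\,dt\). Then \(0<w\leq1\) and
\(w-\Delta_fw=\chi\). On a complete manifold, \eqref{eq:main} implies
\(|\nabla P_t\chi|\leq e^{-t}P_t|\nabla\chi|\)
\cite[Theorem~3.2.4]{BGL}. Since \(P_1\chi>0\), we have
\(|\nabla\chi|\leq CP_1\chi\) for some \(C\). Therefore
\[
  |\nabla w|\leq C\int_0^\infty e^{-t}P_{t+1}\chi\,dt\leq Ce\,w.
\]
On \(\{r\geq C_0+1\}\), the function \(v=(r-C_0)^{-1}\) tends to zero at
infinity and satisfies \(\Delta_fv\geq v\), by \eqref{eq:laplacian}. The
maximum principle gives \(w\geq cv\) there for some \(c>0\).
\end{proof}

Fix \(C_2\) so large that \(C_2w>C_0\) on the compact set
\(\{r\leq C_0\}\). Then
\[
  \Phi=r+C_2(1-w)
\]
is nonnegative and proper on \(U\), and \(\Delta_f\Phi<0\). Lift
\(f,r,w,\Phi\) to \(\widetilde U\), and let \(d\) now denote the length
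metric of \(\widetilde U\). Set
\[
  \Omega=\{(x,y)\in\widetilde U\times\widetilde U:d(x,y)<r(x)\},
  \qquad \mathcal L=\Delta_{f,x}+\Delta_{f,y}.
\]

\begin{lemma}\label{lem:two-point}
For some \(A>0\), the function \(\Psi(x,y)=w(x)(d(x,y)^2-A)+A\) satisfies
\(\mathcal L\Psi\leq0\) on \(\Omega\).
\end{lemma}

\begin{proof}
We begin with the computation behind \cite[Theorem~3.5]{Bamler}. Let
\((x,y)\in\Omega\), with \(\ell=d(x,y)>0\). A shortest path
\(c\colon[0,\ell]\to\widetilde U\) from \(x\) to \(y\) misses the boundary,
so it is a geodesic. Vary its two endpoints using parallel normal fields
multiplied by \(\cos(\pi s/2\ell)\) and \(\sin(\pi s/2\ell)\),
respectively. The second variation formula gives
\[
  \Delta_xd+\Delta_yd\leq\frac{(n-1)\pi^2}{4\ell}
  -\int_0^\ell\Ric(c',c')\,ds.
\]
The drift terms contribute
\((f\circ c)'(0)-(f\circ c)'(\ell)=-\int_0^\ell\Hess f(c',c')\,ds\). Hence
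\[
  \mathcal L(d^2)\leq H-2d^2,\qquad H=\tfrac12(n-1)\pi^2+4.
\]
This also holds on the diagonal, where \(\mathcal L(d^2)=4n\). By
Lemma~\ref{lem:w},
\[
  \mathcal L\Psi\leq w\,(d^2-A+H-2d^2+4C_1d)\leq w\,(H+4C_1^2-A).
\]
Take \(A=H+4C_1^2\).
\end{proof}

\begin{proposition}\label{prop:cover}
There is an open set \(O\subset\widetilde U\) whose \(G\)-translates cover
\(\widetilde U\), such that \(O\cap\gamma O\neq\emptyset\) for only
finitely many \(\gamma\in G\).
\end{proposition}

\begin{proof}
Since \(G\) acts properly and cocompactly on \(\partial\widetilde U\),
there is a continuous compactly supported function \(b\geq0\) on
\(\partial\widetilde U\) whose translates sum to one. Let \(u\) be its
minimal nonnegative \(\Delta_f\)-harmonic extension, obtained by solving
Dirichlet problems on an exhaustion. Put \(u_\gamma(x)=u(\gamma^{-1}x)\).
Finite sums of the \(u_\gamma\) are at most one. Thus
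\(1-\sum_\gamma u_\gamma\) descends to a bounded nonnegative harmonic
function on \(U\) with zero boundary values. By the maximum principle it is
at most \(\eps\Phi\) for every \(\eps>0\). Hence
\(\sum_\gamma u_\gamma=1\), and the convergence is locally uniform by
Dini's theorem.

For a finite set \(S\subset G\), define
\[
  F_S(x,y)=\sum_{\gamma^{-1}\gamma'\notin S}u_\gamma(x)u_{\gamma'}(y).
\]
This function is continuous, takes values in \([0,1]\), is invariant under
the diagonal action of \(G\), and satisfies \(\mathcal LF_S=0\) on
\(\Omega\). It decreases to zero locally uniformly as \(S\) exhausts \(G\).

Put \(\delta=1/(4+4A)\). Choose \(R\) with \(\delta r^2w\geq1\) on
\(\{r\geq R\}\). The set \(\{d(x,y)\leq r(x)\leq R\}\) is compact modulo
\(G\), so we can choose \(S\) with \(F_S\leq\delta\) on it. Since
\(\Psi\geq w(x)d(x,y)^2\), these choices give
\[
  F_S\leq\delta(1+\Psi)\qquad\text{wherever }d(x,y)=r(x).
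\]
For \(\eps>0\), the invariant function
\(F_S-\delta(1+\Psi)-\eps\Phi(x)\) attains its maximum on
\(\{d(x,y)\leq r(x)\}\), because \(\Phi\) is proper on \(U\). It is
strictly \(\mathcal L\)-subharmonic on \(\Omega\). The maximum therefore
occurs where \(d(x,y)=r(x)\), and is nonpositive. Letting \(\eps\to0\), we
obtain
\begin{equation}\label{eq:tight}
  F_S(x,x)\leq\delta(1+A)=\tfrac14\qquad\text{for all }x\in\widetilde U.
\end{equation}

Let \(O=\{\sum_{s\in S}u_s>1/2\}\). By \eqref{eq:tight},
\[
  \sum_\gamma u_\gamma(x)\sum_{s\in S}u_{\gamma s}(x)\geq\tfrac34,
\]
so every \(x\) lies in some \(\gamma O\). If \(x\in O\cap\gamma O\), then
\(S\) and \(\gamma S\) each carry more than half of the probability vector
\((u_{\gamma'}(x))_{\gamma'\in G}\). They must intersect, and so
\(\gamma\in SS^{-1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
We adapt Macbeath's argument \cite{Macbeath} to the set \(O\), which may be
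disconnected. Let \(T=\{\gamma:O\cap\gamma O\neq\emptyset\}\), and consider
the finitely presented group
\[
  \widehat G=\bigl\langle\,[t],\ t\in T\ \bigm|\
  [t][t']=[tt']\text{ whenever }t,t',tt'\in T\,\bigr\rangle,
\]
with the homomorphism \(p\colon\widehat G\to G\) given by \([t]\mapsto t\).

Fix \(x_0\in O\). Given a path from \(x_0\) to \(\gamma x_0\), divide it
into consecutive arcs lying in \(\gamma_0O,\ldots,\gamma_kO\), with
\(\gamma_0=1\) and \(\gamma_k=\gamma\), and form
\[
  [\gamma_0^{-1}\gamma_1]\,[\gamma_1^{-1}\gamma_2]\cdots
  [\gamma_{k-1}^{-1}\gamma_k]\in\widehat G.
\]
If \(\alpha O\), \(\alpha'O\) and \(\alpha''O\) have a common point, then
\([\alpha^{-1}\alpha'][\alpha'^{-1}\alpha'']=[\alpha^{-1}\alpha'']\). The
product is therefore unchanged by refining the subdivision or relabeling an
arc. Nearby paths admit the same labels, so the product is also invariant
under homotopy with fixed endpoints. Since \(\widetilde U\) is simply
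connected, it depends only on \(\gamma\). Call it \(\iota(\gamma)\).

Concatenating translated paths shows that \(\iota\) is a homomorphism, and
\(p\circ\iota=\mathrm{id}\). Consequently \(G\) is the quotient of
\(\widehat G\) by the finitely many relations \([t]=\iota(t)\), \(t\in T\).
\end{proof}

\begin{example}\label{ex:wreath}
Let \(n\geq4\), and let \(K_0\) be the boundary connected sum of two copies
of \(S^{n-2}\times D^2\). It is simply connected, and
\(\pi_1(\partial K_0)\) is free of rank two. The wreath product
\(\Z\wr\Z\) has two generators and is not finitely presented
\cite{Baumslag}. List the relators of a presentation on two generators.
Form \(K_{j+1}\) from \(K_j\) by adding a collar and a two-handle along a
circle representing the next relator. Such a circle exists because the dual
handles have index \(n-2\geq2\), so the fundamental group of each level
surjects onto that of the trace built so far.

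The open manifold \(M=\bigcup_jK_j\) is simply connected and has one end,
while \(\pi_1(M\setminus\Int K_0)\cong\Z\wr\Z\). By
Theorem~\ref{thm:obstruction}, it has no complete solution of
\eqref{eq:main}.
\end{example}

\subsection{The three-dimensional case}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that \(M=(S^3/\Gamma)\setminus\bigcap_jB_j\), and put
\(K_j=(S^3/\Gamma)\setminus\Int B_j\). Lemma~\ref{lem:puncture}, applied to
the round metric, gives an admissible weighted metric on \(K_0\). Each
component of \(W_j\) is a ball with \(p\geq0\) holes. It is built from its
outer sphere by one three-handle if \(p=0\), and by \(p-1\) trivial
two-handles otherwise. The levels are unions of two-spheres, so
Theorem~\ref{thm:open} applies.

Conversely, suppose that \(M\) has a complete solution of \eqref{eq:main}.
Let \(K\) be a compact connected domain, and let \(U_1,\ldots,U_k\) be the
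components of \(M\setminus\Int K\). Their fundamental groups are finitely
generated by Theorem~\ref{thm:obstruction}. The relative core theorem
\cite{McCullough} then gives compact connected three-dimensional
submanifolds \(C_i\subset U_i\), containing \(\partial U_i\), for which
\(\pi_1(C_i)\to\pi_1(U_i)\) is an isomorphism. By van Kampen's theorem, the
inclusion of \(K\cup\bigcup_iC_i\) in \(M\) also induces an isomorphism on
\(\pi_1\). We thus obtain an exhaustion by compact connected domains
\(K_j\), each carrying the finite group \(\pi_1(M)\) isomorphically.

The total genus of \(\partial K_j\) is at most \(b_1(K_j)=0\), so
\(\partial K_j\) consists of spheres. Van Kampen's theorem now shows that
each component of \(K_{j+1}\setminus\Int K_j\) is simply connected and
meets \(K_j\) in a single sphere. By Perelman's theorem that closed
three-manifolds with finite fundamental group are spherical space forms
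(see \cite{MT}), these components are balls with holes, and capping off
\(K_0\) gives some \(S^3/\Gamma\). Embed the components successively in the
balls left by the previous stage, choosing holes whose diameters tend to
zero. This identifies \(M\) with \((S^3/\Gamma)\setminus E\) for a tame
zero-dimensional set \(E\).
\end{proof}

The Whitehead manifold is contractible and is not \(\R^3\), so it is not on
this list. Together with Example~\ref{ex:wreath}, this answers
Problem~\ref{prob:main}(2) negatively in every dimension \(n\geq3\).

\end{document}
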